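\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short proof of the Carpenter's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{diagonals of projections, the Carpenter theorem, the Pythagorean theorem, plane rotations, measurable selector}
\subjclass[2020]{Primary: 47B15, Secondary: 42C15, 46C05}

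\begin{abstract}
We prove Kadison's Carpenter's Theorem by a single sequence of plane rotations, which handles all cases of the theorem at once and uses no majorization or rearrangement. The resulting projection is real, and its entries are given by a closed formula.
\end{abstract}

\maketitle

\section{Kadison's theorem}

By a projection we mean a self-adjoint idempotent $P$ on a real or complex Hilbert space. Its diagonal in an orthonormal basis $\{e_i\}_{i\in I}$ is the family $\{\langle Pe_i,e_i\rangle\}_{i\in I}$. The families that arise in this way were determined by Kadison \cite{k1,k2}.

\begin{thm}[Kadison]\label{Kadison}
For numbers $d_i\in[0,1]$ indexed by an arbitrary set $I$, put
\[
a=\sum_{d_{i}<1/2}d_{i},\qquad b=\sum_{d_{i}\geq 1/2}(1-d_{i}).
\]
Then $\{d_i\}_{i\in I}$ is the diagonal of a projection precisely when either
\begin{enumerate}
\item $a+b<\infty$ and $a-b\in\Z$, or
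\item $a+b=\infty$.
\end{enumerate}
When this is so, the projection can be chosen to have a real matrix.
\end{thm}

The sufficiency of these conditions is known as Carpenter's Theorem, and their necessity as the Pythagorean Theorem. The statement about real matrices is due to Bownik and Jasper \cite{bj}. Our purpose is to give a short, self-contained and constructive proof of Carpenter's Theorem.

The proofs known to us treat (i) and (ii) by different constructions. Bownik and Jasper \cite{bj} obtain (i) from a finite rank version of Horn's theorem and a lemma that moves diagonal entries toward $0$ and $1$. For (ii) they partition and reorder the sequence and then build a Parseval frame. Argerami \cite{ar} applies the finite dimensional Schur--Horn theorem to carefully chosen blocks, with a strong convergence estimate for (i) and a monotone subsequence for (ii). Kaftal and Larson \cite{kl} prove a more general theorem about sums of projections. They pass a remainder from one finite block to the next, choosing the blocks in each of several cases so that a majorization holds.

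Here the numbers $d_1,d_2,\ldots$ are taken one at a time, in whatever order they are given. Starting from an eigenbasis of a projection $Q$, we use one plane rotation for each $n$ to produce orthonormal vectors $f_n$ with $\langle Qf_n,f_n\rangle=d_n$. These vectors may fail to be complete, and we make no attempt to prevent this. Instead we show that a vector can be missed only in case (i), and that the condition $a-b\in\Z$ then makes it an eigenvector of $Q$. So it can be discarded.

The rotations themselves are a familiar tool. They were used to fix diagonal entries one at a time by Chan and Li \cite{cl}, and for finite projections by Kadison \cite{k1}. Loonis and Mary \cite{lm} gave explicit finite projection matrices with prescribed diagonal, and our way of carrying a remainder resembles the pivotal sampling method of Deville and Till\'e \cite{dt}. No novelty is claimed for finite $I$. Infinite chains of rotations occur in the work of Kaftal and Weiss \cite{kw} and of Bownik, Jasper, and Siudeja \cite{bjs}. Closest to our argument are \cite[Lemmas 4.3 and 6.2]{bj1}, which give conditions for such a chain to be complete or to miss exactly one direction. What we add is the observation that, for the greedy choice \eqref{alg} below, Kadison's condition makes the missed direction harmless. None of the results just mentioned is used in the proof.

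Section 2 restates Kadison's condition and reduces the problem to $I=\N$. Section 3 contains the proof of Carpenter's Theorem and a formula for the projection. Section 4 recalls a known proof of necessity, so that all of Theorem \ref{Kadison} is established here. In Section 5 we read off from the formula the measurable selector theorem of Bownik and Szyszkowski \cite{bs}.

\section{Preliminary results}

Conditions (i) and (ii) will be used through the following consequence, which is close to Arveson's formulation in \cite{a}. We write $\N=\{1,2,\ldots\}$.

\begin{lem}\label{round}
Suppose that $\{d_n\}_{n\in\N}$ satisfies {\rm(i)} or {\rm(ii)}. If $\eps_n\in\{0,1\}$ and $\sum_n|\eps_n-d_n|<\infty$, then $\sum_n(\eps_n-d_n)\in\Z$.
\end{lem}

\begin{proof}
Let $\delta_n=0$ if $d_n<1/2$, and $\delta_n=1$ otherwise. Then
\[
a+b=\sum_n|\delta_n-d_n|\le\sum_n|\eps_n-d_n|<\infty,
\]
so (i) holds. If $\eps_n\ne\delta_n$, then $|\eps_n-d_n|\ge1/2$, and this happens for only finitely many $n$. Hence $\sum_n(\eps_n-d_n)=b-a+\sum_n(\eps_n-\delta_n)$ is an integer.
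\end{proof}

The other index sets are handled in a routine way; compare \cite[Section 2]{bj}.

\begin{proof}[Reduction of Carpenter's Theorem to $I=\N$]
If $I$ is finite, append infinitely many zeros. This changes neither $a$ nor $b$. Since $\norm{Pe_i}^2=d_i$, the added rows and columns of the resulting projection vanish and can be deleted. Thus the case $I=\N$ covers every countable $I$.

In general, terms equal to $0$ or $1$ contribute nothing to $a$ or $b$ and can be realized by $1\times1$ blocks. So we may assume that $I$ is uncountable and that $\mu_i=\min\{d_i,1-d_i\}>0$ for all $i$. The sets $\{i: 1/(k+1)<\mu_i\le 1/k\}$, $k\in\N$, partition $I$, and at least one of them is infinite. Split each infinite one into countably infinite pieces, and add the union of the finite ones to a single piece. Every piece is now countable and has $\sum\mu_i=\infty$, that is, it satisfies (ii). Take the direct sum of the projections belonging to the pieces.
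\end{proof}

\section{The algorithm and Carpenter's Theorem}

Let $\{d_n\}_{n\in\N}$ be a sequence in $[0,1]$. Put $r_0=0$, and for $n\ge1$ define
\begin{equation}\label{alg}
\eps_n=\begin{cases}0& d_n\le r_{n-1},\\ 1& d_n>r_{n-1},\end{cases}
\qquad
t_n=\frac{\eps_n-d_n}{\eps_n-r_{n-1}},
\qquad
r_n=r_{n-1}+\eps_n-d_n,
\end{equation}
with the convention $0/0=0$. If $r_{n-1}\in[0,1]$, then $d_n$ lies between $r_{n-1}$ and $\eps_n$. Hence $t_n$ is a well-defined number in $[0,1]$, and
\begin{equation}\label{convex}
d_n=t_nr_{n-1}+(1-t_n)\eps_n,\qquad r_n=(1-t_n)r_{n-1}+t_n\eps_n.
\end{equation}
In particular $r_n\in[0,1]$, so by induction these statements hold for all $n$. Since $|\eps_n-r_{n-1}|\le1$, we also have
\begin{equation}\label{key}
|\eps_n-d_n|\le t_n.
\end{equation}

\begin{thm}\label{cpt}
If $\{d_n\}_{n\in\N}$ satisfies {\rm(i)} or {\rm(ii)}, then it is the diagonal of a projection on a real Hilbert space.
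\end{thm}

\begin{proof}
Let $\Hil$ be a real Hilbert space with orthonormal basis $e_0,e_1,\ldots$, and let $\Hil_n=\lspan\{e_0,\ldots,e_n\}$. Define a projection $Q$ by $Qe_0=0$ and $Qe_n=\eps_ne_n$ for $n\ge1$. Put $g_0=e_0$ and
\begin{equation}\label{rot}
f_n=\sqrt{t_n}\,g_{n-1}-\sqrt{1-t_n}\,e_n,\qquad
g_n=\sqrt{1-t_n}\,g_{n-1}+\sqrt{t_n}\,e_n.
\end{equation}
Each step is a rotation of the pair $g_{n-1},e_n$, so by induction $f_1,\ldots,f_n,g_n$ is an orthonormal basis of $\Hil_n$. Since $\langle Qg_{n-1},e_n\rangle=\eps_n\langle g_{n-1},e_n\rangle=0$, induction and \eqref{convex} also give
\[
\langle Qf_n,f_n\rangle=d_n,\qquad \langle Qg_n,g_n\rangle=r_n.
\]
Let $\K$ be the closed span of $\{f_n\}_{n\in\N}$. It suffices to show that $Q\K\subset\K$, for then $P=Q|_\K$ is a projection with diagonal $\{d_n\}$ in the basis $\{f_n\}$. As $Q$ is self-adjoint, we may show instead that $Q\K^\perp\subset\K^\perp$.

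Suppose that $x\in\K^\perp$ is a unit vector. Being orthogonal to $f_1,\ldots,f_n$, its component in $\Hil_n$ has the form $c_ng_n$ for some scalar $c_n$. We have $c_ng_n\to x$, and so $c_n^2\to1$. By \eqref{rot}, $\langle x,e_n\rangle=c_n\langle g_n,e_n\rangle=c_n\sqrt{t_n}$. Thus $\sum_n c_n^2t_n\le1$, which implies $\sum_n t_n<\infty$. By \eqref{key}, Lemma \ref{round} applies and yields
\[
\norm{Qx}^2=\lim_{n\to\infty}c_n^2\langle Qg_n,g_n\rangle
=\lim_{n\to\infty}r_n=\sum_{n=1}^\infty(\eps_n-d_n)\in\Z.
\]
Since $Q$ is a projection and $\norm x=1$, this forces $Qx=0$ or $Qx=x$. Either way $Qx\in\K^\perp$.
\end{proof}

The real matrix of $P$ also defines a projection on the complex space $\ell^2(\N)$, so the proof of Carpenter's Theorem is complete over both fields. This matrix can be written down directly.

\begin{cor}\label{formula}
If $\{d_n\}_{n\in\N}$ satisfies {\rm(i)} or {\rm(ii)}, then the matrix with entries $p_{nn}=d_n$ and
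\begin{equation}\label{entries}
p_{mn}=p_{nm}=(r_{m-1}-\eps_m)\bigg(t_mt_n\prod_{k=m}^{n-1}(1-t_k)\bigg)^{1/2},\qquad m<n,
\end{equation}
is a projection on $\ell^2(\N)$.
\end{cor}

\begin{proof}
Let $m<n$. By \eqref{rot}, the component of $f_n$ in $\Hil_m$ is $\big(t_n\prod_{m<k<n}(1-t_k)\big)^{1/2}g_m$, and
\[
\langle Qf_m,g_m\rangle=\sqrt{t_m(1-t_m)}\,(r_{m-1}-\eps_m).
\]
Since $Qf_m\in\Hil_m$, it follows that $\langle Pf_m,f_n\rangle=\langle Qf_m,f_n\rangle=p_{mn}$.
\end{proof}

\begin{ex}
For the sequence $\frac23,\frac23,\frac23,0,0,\ldots$, the first three triples $(\eps_n,t_n,r_n)$ are $(1,\frac13,\frac13)$, $(1,\frac12,\frac23)$, and $(0,1,0)$, and $t_n=0$ for $n>3$. Formula \eqref{entries} gives $p_{12}=p_{13}=p_{23}=-\frac13$, which is the projection onto the plane $x_1+x_2+x_3=0$ in the first three coordinates. Here the vectors $f_n$ miss $e_3$, which lies in the kernel of $Q$.
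\end{ex}

\section{The Pythagorean Theorem}

The following argument is not new. It identifies $a-b$ with the index of a pair of projections in the sense of Avron, Seiler, and Simon \cite{ass}; see Arveson \cite{a}, Argerami \cite{ar}, and Kaftal and Loreaux \cite{klo}.

\begin{proof}[Proof of necessity in Theorem \ref{Kadison}]
Let $P$ be a projection with diagonal $\{d_i\}$ in the basis $\{e_i\}_{i\in I}$, and assume that $a+b<\infty$. Let $R$ be the projection onto the closed span of $\{e_i:d_i\ge1/2\}$. Define $T:\ran P\to\ran R$ by $Tx=Rx$, so that $T^*y=Py$. The positive operators $A=\mathbf I-T^*T$ and $B=\mathbf I-TT^*$ are the restrictions of $P(\mathbf I-R)P$ to $\ran P$ and of $R(\mathbf I-P)R$ to $\ran R$. In terms of the Hilbert--Schmidt norm,
\[
\tr A=\norm{(\mathbf I-R)P}_2^2=\norm{P(\mathbf I-R)}_2^2=a,
\qquad
\tr B=\norm{(\mathbf I-P)R}_2^2=b.
\]
Thus $A$ and $B$ are trace class. For $\lambda\ne1$, the operator $T$ maps $\ker(A-\lambda\mathbf I)$ bijectively onto $\ker(B-\lambda\mathbf I)$, with inverse $(1-\lambda)^{-1}T^*$. So all eigenvalues other than $1$ cancel in $\tr A-\tr B$, and
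\[
a-b=\dim\ker(A-\mathbf I)-\dim\ker(B-\mathbf I)\in\Z.\qedhere
\]
\end{proof}

\section{A measurable selector}

Motivated by spectral functions of shift-invariant spaces, Bownik and Jasper \cite[Problem 2]{bj} asked whether the projection in Carpenter's Theorem can be chosen to depend measurably on its diagonal. Bownik and Szyszkowski \cite{bs} proved that it can, with the help of a measurable version of the Schur--Horn theorem. Their result follows at once from Corollary \ref{formula}.

\begin{thm}[Bownik--Szyszkowski]
Let $X$ be a measurable space and let $d_n:X\to[0,1]$, $n\in\N$, be measurable functions such that $\{d_n(\xi)\}_{n\in\N}$ satisfies {\rm(i)} or {\rm(ii)} for each $\xi\in X$. Then there are projections $P(\xi)$ on $\ell^2(\N)$, with diagonal $\{d_n(\xi)\}$ in the standard basis, such that $\xi\mapsto P(\xi)v$ is measurable for every $v\in\ell^2(\N)$.
\end{thm}

\begin{proof}
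Let $P(\xi)$ be the matrix from Corollary \ref{formula}. By \eqref{alg} and induction, $\eps_n$, $t_n$, and $r_n$ are Borel functions of $d_1,\ldots,d_n$. Hence every entry of $P(\xi)$ is measurable in $\xi$. If $E_N$ denotes the projection onto the first $N$ coordinates, then $P(\xi)v$ is the pointwise limit of the measurable functions $E_NP(\xi)E_Nv$.
\end{proof}

\end{document}
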